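\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{{\mathcal A}}
\newcommand{\thp}{\theta_{path}}
\newcommand{\nup}{\nu_{path}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Closing loops: An exact sum rule and the contact exponent of self-avoiding trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Contour and spatial distances in interacting, randomly branching polymers are well described by Redner-des Cloizeaux distributions. Rosa and Everaers expressed all but one of the corresponding exponents through the size exponent $\nu$ and the path length exponent $\rho$. The last one, $\thp$, controls loop closure and has been regarded as independent. Here we determine it for self-avoiding trees with annealed connectivity. For trees of $N$ tangent hard spheres we prove
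(i) an exact sum rule, valid for every $N$ and every dimension $d\ge2$, which expresses the total squared area of the loops closed by self-contacts through the excluded volume between two trees, and
(ii) that in $d=3$ this quantity lies between constant multiples of $N\ln N$ and $N\ln^2N$.
Neither result uses a scaling assumption. Combined with the usual scaling forms of the distributions, they force $\thp=3-2\rho$ in $d=3$. In $d=2$ we obtain $\thp=(2-\rho)/\nu$. The three-dimensional value, $\thp\approx1.69$, is well above the value $1.07$ fitted to short paths.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A self-avoiding tree is a connected, loop-free assembly of monomers that may not overlap. With annealed connectivity, it is the standard model of a randomly branching polymer in good solvent~\cite{Review}. Its large-scale structure is summarised by power laws in the number of monomers, $N$, and in the contour distance, $l$, between two of them:
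\begin{eqnarray}
\langle L(N)\rangle &\sim& N^{\rho}\\
\langle R^2(l)\rangle &\sim& l^{2\nup}\\
\langle R_g^2(N)\rangle &\sim& N^{2\nu}\\
p_c(l) &\sim& l^{-\nup(d+\thp)} \label{eq:pc}
\end{eqnarray}
These are the mean path length, the mean-square end-to-end distance of a path, the mean-square gyration radius, and the probability that the ends of a path touch. One has $\nu=\rho\,\nup$, and $\nu=1/2$ in $d=3$~\cite{PS,BI1}.

Rosa and Everaers~\cite{RE} went from averages to distributions. They described three distribution functions by six exponents and related five of these to $\nu$ and $\rho$. The exception was $\thp$, introduced in Ref.~\cite{RE0}. They concluded that it is independent of the others, and later work has continued to treat it so~\cite{RE2,Rings}.

In this article we remove the exception for annealed self-avoiding trees. Each self-contact of a tree closes a loop. We show that the sum of the squared areas of these loops, $\Lambda_N$, is exactly determined by the excluded volume between two trees (Theorem~\ref{th:sum}). In three dimensions we then prove (Theorem~\ref{th:growth})
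\begin{equation}\label{eq:main}
N\ln N\ \lesssim\ \Lambda_N\ \lesssim\ N\ln^2N .
\end{equation}
Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ independent of the tree sizes, and $a\asymp b$ means that this holds in both directions. Only one value of $\thp$ is compatible with Eq.~(\ref{eq:main}), and there is a similar constraint in the plane. In both cases
\begin{equation}\label{eq:relation}
\thp=\frac{2-\rho}{\nu}+2-d .
\end{equation}
The sum rule and Eq.~(\ref{eq:main}) are theorems on hard-sphere trees. Equation~(\ref{eq:relation}), like the relations of Ref.~\cite{RE}, presupposes power-law scaling. We state the precise hypothesis in Sec.~\ref{sec:exponent}.

Section~\ref{sec:theory} collects the known results that we use, and Sec.~\ref{sec:model} defines the model and the observables. The results are proved and discussed in Sec.~\ref{sec:results} and summarised in Sec.~\ref{sec:concl}.

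\section{Theoretical background}\label{sec:theory}

\subsection{Distribution functions}

In Ref.~\cite{RE}, the distribution $p_N(l)$ of contour distances and the distribution $p_N(\vec r|l)$ of end-to-end vectors of paths collapse on master curves of the Redner-des Cloizeaux (RdC) form $x^\theta e^{-(Kx)^t}$. The first has $\theta_l=1/\rho-1$, so that
\begin{equation}\label{eq:pl}
p_N(l)\sim l^{1/\rho-1}/N \qquad (l\ll N^\rho),
\end{equation}
with a faster than exponential cutoff at $l\sim N^\rho$. The second has $\theta=\thp$, which gives Eq.~(\ref{eq:pc}).

\subsection{Exact results for hard-sphere trees}

Let $Z_N$ be the partition function of trees of $N$ labelled, tangent hard spheres of unit diameter (Sec.~\ref{sec:model}), and put $z_N=Z_N/N!$. We use three published theorems.

(A) Brydges and Imbrie~\cite{BI1} proved that $Z_N=(2\pi)^{N-1}(N-1)!$ in $d=2$ and $Z_N=(2\pi)^{N-1}N^{N-1}$ in $d=3$. Hence, with a constant $\mu$ depending on $d$,
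\begin{equation}\label{eq:z}
z_N\asymp\mu^NN^{-d/2}\qquad(d=2,3).
\end{equation}

(B) Kenyon and Winkler (Ref.~\cite{KW}, Sec.~3) found the law of the projection of a three-dimensional tree on an axis. Take a uniformly random rooted tree on $n$ labelled vertices, and give its edges independent lengths, uniform in $[0,1]$. The unordered set of distances from the root has the same law as the set of projected sphere centres, measured from the lowest one. This auxiliary tree does not have the connectivity of the polymer, so the theorem does not determine $\rho$.

(C) The height $H$ of the auxiliary tree, counted in edges, satisfies $P(H\ge h)\lesssim e^{-\kappa h^2/n}$ for some $\kappa>0$~\cite{ADJ}.

Applying (B) and (C) to three orthogonal axes, the spatial diameter $D$ of the set of centres of an $n$-sphere tree obeys
\begin{equation}\label{eq:tail}
P_n(D>r)\lesssim e^{-\kappa r^2/3n}\qquad(d=3).
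\end{equation}

\subsection{Earlier work on loops and contacts}

For linear chains, des Cloizeaux related the end-to-end contact exponent to the entropy exponent~\cite{dC}. For critical percolation, Grassberger and Ziff related the analogue of $\thp$ to the probability that two neighbouring clusters remain distinct~\cite{GZ}. For branched polymers, field theory predicts that loops are irrelevant~\cite{LI,JS}.

Two features of our method have precedents. Kenyon and Winkler proved the invariance of $Z_N$ in the plane under changes of the radii by adding up the contributions of all trees obtained by opening one cycle~\cite{KW}. We use the same grouping, but for a deformation whose contributions add up to a perfect square. Weighting loops by their squared area is familiar from spanning trees of a fixed graph, where it leads to Laplacian determinants~\cite{KK}. We have not found the sum rule below, or Eq.~(\ref{eq:relation}), in the literature.

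\section{Model and methods}\label{sec:model}

\subsection{Trees and loops}

We use the continuum model of Refs.~\cite{BI1,BI2}. Fix $0<\delta<1$. Let $U(r)$ be smooth and non-decreasing, with $U=0$ for $r\le1$ and $U=1$ for $r\ge1+\delta$, and put $w(r)=U'(r)/r$. Then
\begin{equation}\label{eq:grad}
\nabla U(|\vec r|)=w(|\vec r|)\,\vec r .
\end{equation}
A connected graph $G$ on monomers at $\vec r_1=0,\vec r_2,\dots,\vec r_N$ has weight
\begin{equation}
\omega_G=\prod_{ij\in G}w(r_{ij})\prod_{ij\notin G}U(r_{ij}),
\end{equation}
where $r_{ij}=|\vec r_i-\vec r_j|$. The partition function is $Z_N=\sum_T\int\omega_T$, summed over all labelled trees and integrated over $\vec r_2,\dots,\vec r_N$. Brackets denote the corresponding average. A bond $e$ has bond vector $\vec u_e$ and midpoint $\vec y_e$.

A graph $G$ is {\it unicyclic} if it is connected and has exactly one cycle. The projections of this cycle on the coordinate planes have signed areas $\A^{\alpha\beta}=\oint r^\alpha\,dr^\beta=-\A^{\beta\alpha}$. We write $\A^2=\sum_{\alpha<\beta}(\A^{\alpha\beta})^2$. For a planar loop, $\A$ is the enclosed area.

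\subsection{Observables}

{\it Excluded volume} -- For two independent trees of $n$ and $m$ monomers, let
\begin{equation}
B_{n,m}=\Big\langle\int d\vec t\,\Big[1-\prod_{i,j}U(|\vec r_i-\vec r_j^{\,\prime}-\vec t\,|)\Big]\Big\rangle .
\end{equation}
For hard spheres this is the mean volume of the set of translations that make the trees overlap. We sum it over all ways of dividing $N$ monomers between two trees:
\begin{equation}\label{eq:Sigma}
\Sigma_N=\frac12\sum_{m=1}^{N-1}\frac{z_{N-m}\,z_m}{z_N}\,B_{N-m,m}.
\end{equation}

{\it Bond correlations} -- For distinct bonds $e,f$ of a tree, orient $\vec u_e$ towards $f$ and $\vec u_f$ away from $e$. The scalar product is symmetric in $e$ and $f$, and we put
\begin{equation}
\Gamma_N=\Big\langle\sum_{\{e,f\}}\vec u_e\cdot\vec u_f\Big\rangle ,
\end{equation}
where the sum is over unordered pairs.

{\it Loop areas} -- Our central quantity is
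\begin{equation}
\Lambda_N=\frac1{Z_N}\sum_{G\ \rm unicyclic}\int\omega_G\,\A^2 .
\end{equation}

\subsection{Hard-sphere limit}

As $\delta\to0$, $U$ tends to a step function and $w(r)$ to the delta function at $r=1$. All the integrals above converge to the integrals with these functions inserted, for the following reason.

On non-overlapping configurations, the gradients of the bond lengths are linearly independent. Indeed, a linear relation requires a cycle of parallel bonds, which would double back and produce an overlap. The bond lengths can therefore be taken as part of a local coordinate system. Dominated convergence then applies, provided that at unit bond lengths a non-bonded pair has $r_{ij}=1$ only on a null set.

If $i$ and $j$ are not both on a cycle, one of them, say $j$, has a bond $jk$ whose removal separates it from $i$. Turning this bond moves $\vec r_j$ over the unit sphere around $\vec r_k\ne\vec r_i$, so $r_{ij}=1$ is a null event. If both are on the cycle and $r_{ij}=1$, neither arc between them is straight. The gradient of $r_{ij}$ is then independent of those of the bond lengths, with the same conclusion.

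For hard spheres, $\Lambda_N$ is an average over the self-contacts of trees. Let $n_c(l)\,dr$ be the mean number of monomer pairs at contour distance $l$ with $1<r_{ij}<1+dr$. Let $\langle\A^2\rangle_l$ be the mean-square area of the loops they close. A cycle of $l+1$ bonds can be opened in $l+1$ ways, so
\begin{equation}\label{eq:contacts}
\Lambda_N=\sum_{l\ge2}\lambda_N(l),\qquad
\lambda_N(l)=\frac{n_c(l)\,\langle\A^2\rangle_l}{l+1}.
\end{equation}

\section{Results and Discussion}\label{sec:results}

We first derive the sum rule (Sec.~\ref{sec:sum}). We then estimate its excluded-volume side (Sec.~\ref{sec:B}), deduce the statistics of loops (Sec.~\ref{sec:loops}) and the contact exponent (Sec.~\ref{sec:exponent}), and compare with published data (Sec.~\ref{sec:data}).

\subsection{The sum rule}\label{sec:sum}

\begin{theorem}\label{th:sum}
For all $d\ge2$ and $N\ge2$,
\begin{equation}\label{eq:sumsoft}
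d\,\Sigma_N-\Big\langle\sum_e|\vec u_e|^2\Big\rangle=\Gamma_N=\frac{12}{d-1}\,\Lambda_N .
\end{equation}
In particular, for hard spheres,
\begin{equation}\label{eq:sum}
\Lambda_N=\frac{d-1}{12}\,\big[\,d\,\Sigma_N-(N-1)\big].
\end{equation}
\end{theorem}

\pf It suffices to take $\delta>0$, so that all integrands are smooth with compact support.

{\it Step 1: translating one tree} -- Divide the monomers between two trees $T_-$ and $T_+$. Fix their shapes and translate $T_+$ by $\vec t$. Let $\Pi(\vec t\,)$ be the product of the factors $U$ between the two trees. Attach to each tree a point $\vec p_\pm$ that moves with it. The field $\vec p_+-\vec p_-$ has divergence $d$, so
\begin{equation}
d\int(1-\Pi)\,d\vec t=\int(\vec p_+-\vec p_-)\cdot\nabla\Pi\,d\vec t .
\end{equation}
By Eq.~(\ref{eq:grad}), each term of $\nabla\Pi$ replaces one factor $U$ by $w\,\vec u_e$. It thus joins the trees by a bond $e$, oriented from $T_-$ to $T_+$. Sum over all unordered divisions and all pairs of trees. Every tree of $N$ monomers with a marked bond arises once, and therefore
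\begin{equation}\label{eq:transl}
d\,\Sigma_N=\Big\langle\sum_e\vec u_e\cdot(\vec p_+-\vec p_-)\Big\rangle .
\end{equation}

We choose for $\vec p$ the sum of the monomer positions minus the sum of the bond midpoints. This point moves with the tree, because there is one more monomer than there are bonds. For any monomer $o$, pairing every other monomer with its bond towards $o$ gives
\begin{equation}
\vec p=\vec r_o+\frac12\sum_f\vec u_f ,
\end{equation}
with all bonds oriented away from $o$. Taking for $o$ the end of $e$ in each of $T_\pm$, we find
\begin{equation}
\vec u_e\cdot(\vec p_+-\vec p_-)=|\vec u_e|^2+\frac12\sum_{f\ne e}\vec u_e\cdot\vec u_f ,
\end{equation}
with the orientations used in $\Gamma_N$. This proves the first equality in Eq.~(\ref{eq:sumsoft}).

{\it Step 2: rotating a branch} -- Fix a tree $T$ and an ordered pair of distinct bonds $(e,f)$. Let $T_+$ be the side of $e$ containing $f$, and $T_-$ the other side. Orient $\vec u_e$ towards $T_+$ and the other bonds away from $e$. Define the antisymmetric map
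\begin{equation}
\Omega\vec v=\vec u_e\,(\vec u_f\cdot\vec v)-\vec u_f\,(\vec u_e\cdot\vec v).
\end{equation}
Using the bond vectors as integration variables, consider the vector field
\begin{equation}
\dot{\vec u}_b=\left\{\begin{array}{ll}
\Omega\vec u_b,& b\in T_+\\
\frac12\Omega\vec u_e,& b=e\\
0,& b\in T_- .\end{array}\right.
\end{equation}
With $T_-$ held fixed, a monomer $j\in T_+$ has velocity $\Omega(\vec r_j-\vec y_e)$. The field thus rotates $T_+$ about the midpoint of $e$. It preserves all bond lengths and all distances within $T_+$ and within $T_-$.

Since $\Omega$ is traceless, only $e$ and $f$ contribute to the divergence:
\begin{eqnarray}
\nabla_{\vec u_f}\cdot\Omega\vec u_f&=&-(d-1)\,\vec u_e\cdot\vec u_f ,\nonumber\\
\nabla_{\vec u_e}\cdot\tfrac12\Omega\vec u_e&=&\tfrac12(d-1)\,\vec u_e\cdot\vec u_f .
\end{eqnarray}
The derivative of $\omega_T$ acts only on the factors $U$ between $T_-$ and $T_+$. By Eq.~(\ref{eq:grad}), it turns one of them into an additional bond $c$, with $\vec u_c$ pointing into $T_+$. Integration by parts gives
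\begin{equation}\label{eq:rot}
\frac{d-1}2\int\omega_T\,\vec u_e\cdot\vec u_f
=\sum_c\int\omega_{T+c}\;\vec u_c\cdot\Omega\vec\Delta ,
\end{equation}
where $\vec\Delta=\vec y_c-\vec y_e$. We have used $\vec u_c\cdot\Omega\vec u_c=0$ to replace the end of $c$ by its midpoint.

{\it Step 3: summing around the loop} -- Sum Eq.~(\ref{eq:rot}) over $T$, $e$ and $f$. The left-hand side becomes $(d-1)Z_N\Gamma_N$. On the right, group the terms by the unicyclic graph $G=T+c$. For given $G$, the pair $(e,c)$ runs over ordered pairs of distinct bonds of the cycle, and $f$ over all other bonds of $G$.

Let $\vec a_b$ be the bond vectors of the cycle, taken in one sense of circulation. Since $\vec u_e$ and $\vec u_c$ both point into $T_+$, we have $(\vec u_e,\vec u_c)=\pm(\vec a_e,-\vec a_c)$. For either sign,
\begin{equation}\label{eq:term}
\vec u_c\cdot\Omega\vec\Delta=(\vec a_c\cdot\vec u_f)(\vec a_e\cdot\vec\Delta)-(\vec a_c\cdot\vec a_e)(\vec u_f\cdot\vec\Delta).
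\end{equation}
This is linear in $\vec u_f$. The bonds $f$ off the cycle point away from it, so their sum $\vec s$ does not depend on $e$ or $c$. The bonds $f$ on the cycle form two arcs leading from the ends of $e$ to the ends of $c$, so their sum is $2\vec\Delta$. Summing over $f$ thus replaces $\vec u_f$ by $\vec s+2\vec\Delta$. The terms $e=c$ can be included, because they have $\vec\Delta=0$.

For a closed polygon,
\begin{equation}
\sum_b\vec a_b=0,\qquad \sum_b y_b^\alpha a_b^\beta=\A^{\alpha\beta}.
\end{equation}
A term of the double sum over $e$ and $c$ therefore vanishes unless it contains both $\vec y_e$ and $\vec y_c$. This removes all terms with $\vec s$, and leaves
\begin{equation}
\sum_{e,c}a_e^\alpha a_c^\beta\Delta^\gamma\Delta^\eta=-\A^{\gamma\alpha}\A^{\eta\beta}-\A^{\eta\alpha}\A^{\gamma\beta}.
\end{equation}
Contracting indices and using the antisymmetry of $\A^{\alpha\beta}$,
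\begin{eqnarray}
\sum_{e,c}(\vec a_c\cdot\vec\Delta)(\vec a_e\cdot\vec\Delta)&=&2\A^2,\nonumber\\
\sum_{e,c}(\vec a_c\cdot\vec a_e)\,|\vec\Delta|^2&=&-4\A^2 .
\end{eqnarray}
The sum of Eq.~(\ref{eq:term}) over $e,c,f$ is $2(2+4)\A^2=12\A^2$. Hence $(d-1)\Gamma_N=12\Lambda_N$. \eop

The case $N=d=3$, with $Z_3=36\pi^2$, can be checked by hand. A dimer excludes a volume $9\pi/4$ to a monomer, so $\Sigma_3=3/4$. The cosine of the bond angle is uniform in $[-1/2,1]$, so $\Gamma_3=1/4$. The triangle has weight $8\pi^2$ and $\A^2=3/16$, so $\Lambda_3=1/24$. These values satisfy Eq.~(\ref{eq:sumsoft}).

From now on we consider hard spheres. Step 1 also gives a simple lower bound. Take for $\vec p_\pm$ the centres of mass, and weight each division by $m(N-m)$. The right-hand side of Eq.~(\ref{eq:transl}) then telescopes along paths to $\langle\sum_{i<j}r_{ij}^2\rangle$, so that
\begin{equation}
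N^2\langle R_g^2\rangle=\frac d2\sum_m m(N-m)\frac{z_{N-m}z_m}{z_N}B_{N-m,m}.
\end{equation}
This is an integrated form of the Ward identity of Ref.~\cite{BI2}. Since $m(N-m)\le N^2/4$, Theorem~\ref{th:sum} implies in every dimension
\begin{equation}\label{eq:Rg}
\Lambda_N\ge\frac{d-1}{12}\,\big[\,4\langle R_g^2\rangle-(N-1)\big].
\end{equation}

\subsection{Excluded volume between trees of unequal size}\label{sec:B}

For $d=2,3$, Eqs.~(\ref{eq:z}) and (\ref{eq:Sigma}) give
\begin{equation}\label{eq:Sigma2}
\Sigma_N\asymp\sum_{m\le N/2}m^{-d/2}B_{N-m,m}.
\end{equation}
We therefore need $B_{n,m}$ for all $m\le n$.

\begin{lemma}\label{le:low}
In $d=3$, $B_{n,m}\gtrsim n\sqrt m$ for $1\le m\le n$.
\end{lemma}

\pf We first bound the form factor
\begin{equation}
S_n(k)=\Big\langle\Big|\frac1n\sum_je^{i\vec k\cdot\vec r_j}\Big|^2\Big\rangle\le1 .
\end{equation}
It depends only on one projection, so it can be computed in the auxiliary tree of (B).

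Put $\pi_\ell=\prod_{j=1}^\ell(1-j/n)$. There are $n^{\ell+1}\pi_\ell$ possible directed paths of $\ell$ edges. By Cayley's formula for forests, each is present with probability $(\ell+1)n^{-\ell}$. By symmetry, each of its $\ell+1$ vertices is equally likely to be the one closest to the root. The mean number of ordered pairs lying $a$ and $b$ edges from their last common ancestor is thus $n\pi_{a+b}$. With $\varphi=(e^{ik}-1)/(ik)$, it follows that
\begin{equation}
nS_n(k)=\sum_{\ell=0}^{n-1}\pi_\ell\,h_\ell,\qquad h_\ell=\sum_{a+b=\ell}\varphi^a\bar\varphi^{\,b}.
\end{equation}

For $k\ge1$ we have $|\varphi|\le2\sin\frac12<1$, so $nS_n(k)\lesssim1$. For $0<k\le1$, write
$h_\ell=(\varphi^{\ell+1}-\bar\varphi^{\,\ell+1})/(\varphi-\bar\varphi)$.
Both $|\varphi-\bar\varphi|$ and $|1-\varphi|$ are at least $(1-\cos k)/k\gtrsim k$. All partial sums of $h_\ell$ are therefore bounded in modulus by a constant times $k^{-2}$. As $\pi_\ell$ decreases from $1$ to $0$, summation by parts gives $nS_n(k)\lesssim k^{-2}$.

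Now let $\phi$ be the uniform probability density on the unit ball, and for two independent trees set
\begin{equation}
F(\vec t\,)=\frac1{nm}\sum_{i,j}\phi(\vec r_i-\vec r_j^{\,\prime}-\vec t\,).
\end{equation}
This is a probability density supported on the excluded region. By the Cauchy-Schwarz inequality, that region has volume at least $1/\int F^2$. Jensen's inequality and Parseval's identity then give
\begin{eqnarray}
\frac1{B_{n,m}}&\le&\int\frac{d^3k}{(2\pi)^3}\,|\hat\phi|^2\,S_n(k)S_m(k)\nonumber\\
&\lesssim&\frac1n\int_0^1\min\Big(1,\frac1{mk^2}\Big)dk+\frac1{nm}\nonumber\\
&\lesssim&\frac1{n\sqrt m},
\end{eqnarray}
where we used $|\hat\phi|\le1$ and $\int|\hat\phi|^2<\infty$. \eop

For the upper bound we cover the larger tree by blobs of at most $g$ monomers.

\begin{lemma}\label{le:up}
Let $d=2$ or $3$. For integers $m,g$ between $1$ and $n$, and for $r>0$,
\begin{equation}\label{eq:cover}
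B_{n,m}\lesssim\frac ng\big\langle(r+2+D)^d\big\rangle_m+n^{10}\max_{j\le g}P_j(D>r),
\end{equation}
where $\langle\cdot\rangle_m$ is the average over trees of $m$ monomers.
\end{lemma}

\pf Call a subtree a {\it piece} if it is attached to the rest of the tree by one or two bonds.

Every tree of $n$ monomers has a set $K$ of at most $2n/g$ monomers whose removal leaves only pieces of at most $g$ monomers. To construct it, root the tree. Repeatedly select a deepest monomer whose remaining subtree has at least $g$ monomers, and remove that subtree. This selects between $1$ and $n/g$ monomers, and the components between them have fewer than $g$ monomers. Now add the branch points of the subtree spanned by the selected monomers, which at most doubles their number. No component is then attached to three points of $K$, since it would contain such a branch point.

Next we show that a piece rarely has a large diameter. Consider a piece of $j$ monomers attached to trees of $n_1$ and $n_2$ monomers. Each attachment involves at most $n^2$ choices of monomers and a solid angle of at most $4\pi$. Dropping the avoidance between the three parts only increases the weight. The mean number of such pieces with diameter above $r$ is therefore at most
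\begin{equation}
(4\pi n^2)^2\,\frac{z_jz_{n_1}z_{n_2}}{z_n}\,P_j(D>r)\lesssim n^{11/2}P_j(D>r),
\end{equation}
by Eq.~(\ref{eq:z}). There are at most $n^2$ choices of $(j,n_1,n_2)$, and pieces with one attachment are treated in the same way. So, except with probability $\lesssim n^8\max_{j\le g}P_j(D>r)$, all pieces of at most $g$ monomers have diameter at most $r$.

In that case every monomer is within $r+1$ of $K$. The region excluded to a second tree of diameter $D$ is then covered by $2n/g$ balls of radius $r+2+D$. In the exceptional case its volume is still $\lesssim nm\le n^2$. \eop

\subsection{Statistics of loops}\label{sec:loops}

In $d=2$ the size exponent is not known rigorously. We say that it {\it exists} if $\langle R_g^2\rangle=N^{2\nu+o(1)}$ and $\langle D^q\rangle_N\le N^{q\nu+o(1)}$ for every fixed $q>0$.

\begin{theorem}\label{th:growth}
(a) In $d=3$, for all sufficiently large $N$,
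\[N\ln N\lesssim\Lambda_N\lesssim N\ln^2N .\]
(b) In $d=2$, if the size exponent exists and $\nu>1/2$, then $\Lambda_N=N^{2\nu+o(1)}$.
\end{theorem}

\pf (a) We claim that, for $m\le n$,
\begin{equation}\label{eq:B3}
n\sqrt m\ \lesssim\ B_{n,m}\ \lesssim\ n\sqrt m\,\ln3n .
\end{equation}
The lower bound is Lemma~\ref{le:low}. If $m<\ln3n$, the upper bound follows from $B_{n,m}\lesssim nm$. Otherwise, apply Lemma~\ref{le:up} with $g=\lceil m/\ln3n\rceil$ and $r=C\sqrt{g\ln3n}\lesssim\sqrt m$. By Eq.~(\ref{eq:tail}), the last term of Eq.~(\ref{eq:cover}) is bounded if $C$ is large, and $\langle D^3\rangle_m\lesssim m^{3/2}$. This proves Eq.~(\ref{eq:B3}).

Equation~(\ref{eq:Sigma2}) now contains the harmonic sum $N\sum_m1/m$, so that $N\ln N\lesssim\Sigma_N\lesssim N\ln^2N$. The sum rule, Eq.~(\ref{eq:sum}), gives the result.

(b) The lower bound follows from Eq.~(\ref{eq:Rg}). For the upper bound, fix $\eta>0$ and apply Lemma~\ref{le:up} with $n=N-m$, $g=m$ and $r=m^\nu N^\eta$. For $j\le m$, Markov's inequality gives $P_j(D>r)\lesssim N^{1-q\eta}$. With $q=11/\eta$, the last term of Eq.~(\ref{eq:cover}) is bounded. Hence $B_{N-m,m}\lesssim N^{1+2\eta}m^{2\nu-1}$. As $\nu>1/2$, Eq.~(\ref{eq:Sigma2}) gives $\Sigma_N\lesssim N^{2\nu+2\eta}$. Since $\eta$ is arbitrary, Eq.~(\ref{eq:sum}) completes the proof. \eop

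Part (a) fixes the tail exponent of the distribution of loop areas, without any assumption. Let $M_N(A)$ be the total weight of unicyclic configurations with $|\A|\ge A$, divided by $Z_N$. Then $\Lambda_N=\int_0^\infty2A\,M_N(A)\,dA$, and
\begin{equation}\label{eq:M}
M_N(A)\lesssim \frac{N\ln^2N}{A^2}\qquad(d=3).
\end{equation}
The exponent $2$ is optimal, in the sense that no bound $M_N(A)\lesssim N(1+A)^{-2-\eta}$ with $\eta>0$ holds for all $N$ and $A$. Such a bound would give $\Lambda_N\lesssim N$.

In particular, loops whose area is at least a fixed fraction of $\langle R_g^2\rangle\asymp N$ have total weight $\lesssim N^{-1}\ln^2N$. This is a rigorous form of the irrelevance of large loops, to first order in the loop fugacity. A loop has at most $N$ bonds, so the contacts closing such loops number $\lesssim\ln^2N$. The mean-field estimate would be $N^2/R_g^3\sim N^{1/2}$.

\subsection{The contact exponent}\label{sec:exponent}

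We now evaluate Eq.~(\ref{eq:contacts}) with the scaling forms of Ref.~\cite{RE}. From Eqs.~(\ref{eq:pc}) and (\ref{eq:pl}),
\begin{equation}
n_c(l)\sim N^2p_N(l)\,p_c(l)\sim N\,l^{1/\rho-1-\nup(d+\thp)} .
\end{equation}
We add one assumption: a closed path has a single length scale, so that $\langle\A^2\rangle_l\sim l^{4\nup}$. Then $\lambda_N(l)\sim Nl^{\sigma-1}$, with
\begin{equation}\label{eq:sigma}
\rho\,\sigma=1-\rho-\nu\,(d-4+\thp).
\end{equation}
Precisely, our {\it scaling hypothesis} is that there are positive constants $\rho$, $l_0$ and $\kappa'$ for which
\begin{equation}\label{eq:S}
\begin{array}{ll}
\lambda_N(l)\gtrsim Nl^{\sigma-1},& l_0\le l\le\kappa'N^\rho,\\[3pt]
\lambda_N(l)\lesssim Nl^{\sigma-1}e^{-\kappa'l/N^\rho},\quad& l\ge2 .
\end{array}
\end{equation}
It does not require the master curves to be exactly of RdC form.

\begin{corollary}\label{co}
Assume Eqs.~(\ref{eq:sigma}) and (\ref{eq:S}). In $d=3$, where $\nu=1/2$,
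\begin{equation}\label{eq:3d}
\thp=3-2\rho .
\end{equation}
In $d=2$, if the size exponent exists and $\nu>1/2$,
\begin{equation}
\thp=(2-\rho)/\nu .
\end{equation}
\end{corollary}

\pf Summing Eq.~(\ref{eq:S}) over $l$ gives
\begin{equation}
\Lambda_N\asymp\left\{\begin{array}{ll}
N,&\sigma<0\\ N\ln N,&\sigma=0\\ N^{1+\rho\sigma},&\sigma>0 .\end{array}\right.
\end{equation}
In $d=3$, the lower bound of Theorem~\ref{th:growth}(a) excludes $\sigma<0$, and the upper bound excludes $\sigma>0$. In $d=2$, Theorem~\ref{th:growth}(b) requires $1+\rho\sigma=2\nu$. Substituting in Eq.~(\ref{eq:sigma}) gives the two relations. \eop

\subsection{Comparison with simulations and other dimensions}\label{sec:data}

For annealed self-avoiding lattice trees in $d=3$, Ref.~\cite{RE} reports $\theta_l=0.53\pm0.02$, which corresponds to $\rho=0.654\pm0.009$. If lattice and hard-sphere trees have the same exponents, as is generally expected, Eq.~(\ref{eq:3d}) predicts
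\begin{equation}
\thp=1.69\pm0.02\qquad(d=3).
\end{equation}
In $d=2$, the estimates $\nu\approx0.641$~\cite{HNG} and $\rho\approx0.74$~\cite{JvRM} give $\thp\approx2.0$.

The three-dimensional prediction disagrees with the value $1.07\pm0.08$ quoted in Ref.~\cite{RE}. That value was not extrapolated. It is an average of two-parameter fits to entire distributions for $l\le64$, and these fits are still drifting. For the largest trees they give $0.99$, $1.13$ and $1.21$ at $l=16$, $32$ and $64$ (Table SII there). Under Eq.~(\ref{eq:S}), an asymptotic value of $1.07$ would imply $\Lambda_N\sim N^{1.3}$, which Theorem~\ref{th:growth} rules out for hard spheres. We therefore read it as an effective exponent. Measuring $p_c(l)$ directly on longer paths would test this reading.

A heuristic argument in the spirit of Refs.~\cite{dC,GZ} gives an independent check and suggests that Eq.~(\ref{eq:relation}) holds up to $d=8$. It is not a proof. For $n\ll N$, the probability that cutting a bond releases a branch of $n$ monomers is proportional to $n\,z_n\mu^{-n}P_n$. Here $P_n$ is the probability that two independent trees, brought into contact at random monomers, do not overlap. If distant parts of one tree repel each other like separate trees, then $P_n\sim n^{-\nu\thp}$. The Parisi-Sourlas relation~\cite{PS} reads $z_n\sim\mu^nn^{-1-(d-2)\nu}$, and the observed branch weight distribution decays as $n^{\rho-2}$~\cite{RE}. Equating exponents reproduces Eq.~(\ref{eq:relation}).

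At $d=8$, where $\nu=1/4$ and $\rho=1/2$, this gives the ideal value $\thp=0$. Inserting the first-order results $\nu=1/4+(8-d)/36$ and $\rho/\nu=2-(8-d)/9$~\cite{JS} predicts $\thp\simeq\frac29(8-d)$ just below eight dimensions.

\section{Summary and Conclusion}\label{sec:concl}

We have proved that, for hard-sphere trees of any size in any dimension $d\ge2$, the squared areas of the loops closed by self-contacts are determined by the excluded volume between two trees, Eq.~(\ref{eq:sum}). In three dimensions this gives the unconditional bounds of Eq.~(\ref{eq:main}) and the sharp tail exponent of Eq.~(\ref{eq:M}). Under the scaling hypothesis, Eq.~(\ref{eq:S}), it fixes the one exponent left free in Ref.~\cite{RE}. All six RdC exponents of annealed self-avoiding trees are then functions of $\nu$ and $\rho$, and in $d=3$ of $\rho$ alone.

We have not proved the scaling hypothesis itself, or the equivalence of lattice and hard-sphere trees. The two bounds in Eq.~(\ref{eq:main}) differ by one logarithm; under Eq.~(\ref{eq:S}) the lower one is sharp. Finally, the sum rule concerns a single tree and requires that all ways of opening a loop have the same weight. It therefore says nothing about melts or about trees with quenched connectivity.

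\begin{thebibliography}{99}

\bibitem{Review} R. Everaers, A. Y. Grosberg, M. Rubinstein, and A. Rosa, Soft Matter {\bf 13}, 1223 (2017).

\bibitem{PS} G. Parisi and N. Sourlas, Phys. Rev. Lett. {\bf 46}, 871 (1981).

\bibitem{BI1} D. C. Brydges and J. Z. Imbrie, Ann. Math. {\bf 158}, 1019 (2003); arXiv:math-ph/0107005.

\bibitem{RE} A. Rosa and R. Everaers, {\it Beyond Flory theory: Distribution functions for interacting lattice trees}, arXiv:1610.05230 (2016).

\bibitem{RE0} A. Rosa and R. Everaers, J. Phys. A {\bf 49}, 345001 (2016); arXiv:1610.03000.

\bibitem{RE2} A. Rosa and R. Everaers, Eur. Phys. J. E {\bf 42}, 7 (2019); arXiv:1808.06861.

\bibitem{Rings} {\it Ring polymers in two-dimensional melts double-fold around randomly branching ``primitive shapes''}, arXiv:2509.15757 (2025).

\bibitem{KW} R. Kenyon and P. Winkler, Amer. Math. Monthly {\bf 116}, 612 (2009); arXiv:0709.2325.

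\bibitem{ADJ} L. Addario-Berry, L. Devroye, and S. Janson, Ann. Probab. {\bf 41}, 1072 (2013); arXiv:1011.4121.

\bibitem{dC} J. des Cloizeaux, Phys. Rev. A {\bf 10}, 1665 (1974).

\bibitem{GZ} P. Grassberger, arXiv:cond-mat/9906309 (1999); R. M. Ziff, arXiv:cond-mat/9907305 (1999).

\bibitem{LI} T. C. Lubensky and J. Isaacson, Phys. Rev. A {\bf 20}, 2130 (1979).

\bibitem{JS} H.-K. Janssen and O. Stenull, {\it Scaling exponents for a monkey on a tree}, arXiv:1203.2831 (2012).

\bibitem{KK} A. Kassel and R. Kenyon, arXiv:1211.6974 (2012); A. Kassel, R. Kenyon, and W. Wu, arXiv:1203.4858 (2012).

\bibitem{BI2} D. C. Brydges and J. Z. Imbrie, J. Stat. Phys. {\bf 110}, 503 (2003); arXiv:math-ph/0203055.

\bibitem{HNG} H.-P. Hsu, W. Nadler, and P. Grassberger, J. Phys. A {\bf 38}, 775 (2005).

\bibitem{JvRM} E. J. Janse van Rensburg and N. Madras, J. Phys. A {\bf 25}, 303 (1992).

\end{thebibliography}

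\end{document}
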